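\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand\ex{{\mathrm{ex}}}
\newcommand\cP{{\mathcal P}}

\title{A trichotomy for the extremal functions of connected edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kucheriya and Tardos proved that the extremal function of a connected edge-ordered graph is either $O(n)$ or $\Omega(n\log n)$, and described the graphs of the first kind. We determine exactly when their lower bound is tight, and show that in all remaining cases it can be raised to $\Omega(n(\log n/\log\log n)^2)$. The new bound is best possible: it is attained by the only 4-edge path left open by Gerbner et al. We also find the order of magnitude of the extremal function of every edge-ordered 5-edge path. For one of these paths it is $n(\log n/\log\log\log n)^2$.
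\end{abstract}

\section{Introduction}

The basic problem of Tur\'an-type extremal graph theory is to find how dense a graph can be without containing a prescribed subgraph. Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer \cite{GMNPTV} developed this theory for graphs with a linear order on their edges.

\begin{definition}
An \emph{edge-ordered graph} is a finite simple graph whose edge set is linearly ordered. It is \emph{non-trivial} if it has an edge. A \emph{copy} of $H$ in $G$ is a subgraph of $G$ that is isomorphic to $H$ by a map preserving the order of the edges. If there is no such copy, then $G$ \emph{avoids} $H$. The \emph{extremal function} $\ex_<(n,H)$ of a non-trivial $H$ is the largest number of edges of an $n$-vertex edge-ordered graph avoiding $H$.
\end{definition}

We specify an edge-ordered path on $k$ vertices by writing the ranks of its edges, read along the path, as an upper index of $P_k$. Thus the middle edge of $P_4^{132}$ is its largest edge. Logarithms are binary and $[k]=\{1,\dots,k\}$.

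The part of the chromatic number is played here by the \emph{order chromatic number} of \cite{GMNPTV}. Only forests of order chromatic number 2 can have an extremal function $n^{1+o(1)}$. For these forests Kucheriya and Tardos \cite{KT1} proved the bound $n2^{O(\sqrt{\log n})}$, and Janzer, Janzer, Methuku and Tardos \cite{JJMT} found trees that attain it. At the other end of the range, Kucheriya and Tardos \cite{KT2} characterized the connected edge-ordered graphs with a linear extremal function, and proved the lower bound $\Omega(n\log n)$ for all other connected ones. F\"uredi, Kostochka, Mubayi and Verstra\"ete \cite{FKMV} had earlier obtained a dichotomy of this kind for vertex-ordered trees.

Little was known between these two ends. The extremal function of $P_5^{1342}$ was placed between $\Omega(n\log n)$ and $O(n\log^2n)$ in \cite{GMNPTV}. Six 5-edge paths were left open in \cite{KT2}, and for four of them that paper asks for any bound of the form $n\log^{O(1)}n$.

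In Section~\ref{sec2} we strengthen the dichotomy of \cite{KT2} to a trichotomy. We characterize the connected edge-ordered graphs with extremal function $\Theta(n\log n)$, and show that a second gap follows, reaching up to $n(\log n/\log\log n)^2$. In Section~\ref{sec3} we settle all paths with at most five edges, which shows in particular that this gap cannot be widened. Section~\ref{sec4} lists what remains open.

Powers of $\log n/\log\log n$ first appeared in sharp bounds for forbidden 0-1 matrices in the work of Pettie and Tardos \cite{PT}. Our constructions borrow their idea of joining lexicographically ordered integer vectors whose difference is a prescribed multiple of a pattern of coordinates. The lower bound of \cite{JJMT} also builds on \cite{PT}.

\section{Connected edge-ordered graphs with extremal function $O(n\log n)$}\label{sec2}

A vertex is \emph{close} if its edges form an interval in the edge-order. The next lemma contains all we need to know about the order chromatic number.

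\begin{lemma}[\cite{GMNPTV}]\label{ocn}
A non-trivial edge-ordered forest has order chromatic number 2 exactly when it can be properly 2-colored so that one color class consists of close vertices. Every non-trivial edge-ordered graph whose order chromatic number is not 2 has extremal function $\Theta(n^2)$.
\end{lemma}

Two edges are \emph{consecutive} if no edge lies between them in the edge-order, and \emph{adjacent} if they share a vertex. A \emph{semi-caterpillar} is a non-trivial edge-ordered tree in which any two consecutive edges are adjacent or are joined by an edge larger than both. The \emph{reverse} of an edge-ordered graph is the same graph with the opposite edge-order. Reversal changes neither the extremal function nor the order chromatic number. The following is the result we improve.

\begin{theorem}[\cite{KT2}]\label{dich}
Let $H$ be a non-trivial connected edge-ordered graph. Then $\ex_<(n,H)=O(n)$ if $H$ or its reverse is a semi-caterpillar of order chromatic number 2, and $\ex_<(n,H)=\Omega(n\log n)$ otherwise.
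\end{theorem}

\begin{definition}
List the edges of a non-trivial edge-ordered tree in increasing order, and cut the list between any two consecutive edges that are not adjacent. The pieces form subtrees $C_1<\dots<C_k$, which we call the \emph{runs} of the tree. The tree is a \emph{train} if $C_i$ and $C_{i+1}$ have a common vertex for every $i<k$.
\end{definition}

For example, $P_6^{13254}$ has runs $\{1\}$, $\{2,3\}$, $\{4,5\}$ and is a train. The path $P_5^{1342}$ has runs $\{1\}$, $\{2\}$, $\{3,4\}$ and is not a train.

\begin{theorem}[Trichotomy]\label{tri}
Let $H$ be a non-trivial connected edge-ordered graph.
\begin{enumerate}
\item If $H$ or its reverse is a semi-caterpillar of order chromatic number 2, then $\ex_<(n,H)=O(n)$.
\item If $H$ is any other train of order chromatic number 2, then $\ex_<(n,H)=\Theta(n\log n)$.
\item In all other cases $\ex_<(n,H)=\Omega\bigl(n(\log n/\log\log n)^2\bigr)$.
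\end{enumerate}
The bound in part 3 is tight for $H=P_5^{1342}$.
\end{theorem}

Part 1 and the lower bound in part 2 come from Theorem~\ref{dich}. We first prove the upper bound in part 2, and then part 3. Both proofs use two simple properties of runs. An \emph{entry} of a run $C$ is a vertex of $C$ incident to an edge that precedes $C$. An \emph{exit} is a vertex of $C$ incident to an edge that follows $C$.

\begin{lemma}\label{runs}
Let $C$ be a run of an edge-ordered tree.
\begin{enumerate}
\item The edges of any path in $C$ increase or decrease along the path.
\item If an edge $f$ preceding $C$ and an edge $g$ of $C$ meet at $v$, then some edge between $f$ and $g$ in the edge-order is not incident to $v$. In particular, no entry is close.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e,f,g$ be three successive edges of a path in $C$. The edges of $C$ smaller than $f$ form a connected subgraph. It cannot contain both $e$ and $g$, as $f$ would then close a cycle. The same holds for the edges larger than $f$, which proves part 1. For part 2, the last edge before $C$ and the first edge of $C$ are not adjacent, so one of them is not incident to $v$.
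\end{proof}

As in \cite{GMNPTV,KT2}, an \emph{edge-ordered bigraph} is an edge-ordered graph with a fixed proper 2-coloring. Its color classes are the left and the right \emph{side}. Every graph has a bipartite subgraph with at least half of its edges, so it suffices to prove our upper bounds for bigraphs. A copy of a tree in a bigraph may put either color class of the tree on the left.

We will assemble the forbidden tree from its runs, and we must keep the pieces disjoint. Let $F$ be an edge-ordered tree with a root. We say that a vertex $v$ \emph{$q$-supports} $F$ in $G$ if, for every set $Z$ of at most $q$ vertices with $v\notin Z$, there is a copy of $F$ in $G-Z$ with root $v$. Let $h$ denote the number of vertices of the forbidden tree. We call $v$ \emph{rich} in $G$ if it $h^2$-supports every rooted edge-ordered tree that has a single run and at most $h$ vertices. Both properties pass to supergraphs of $G$. The next lemma is proved by the familiar method of deleting the extreme edges at every vertex, as in \cite[Lemma~3.2]{KT2}.

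\begin{lemma}\label{rich}
If one side of an $N$-vertex edge-ordered bigraph $G$ contains no rich vertex, then $G$ has at most $4h^3N$ edges.
\end{lemma}

\begin{proof}
Put $c=h^2+h$ and $G_0=G$. Obtain $G_{i+1}$ from $G_i$ by deleting the $c$ smallest and the $c$ largest edges at every vertex (all of them, if there are fewer). If $G$ has more than $4h^3N\ge2chN$ edges, then $G_h$ has an edge. We show that each end $v$ of this edge is rich.

Let $F$ be a rooted tree with one run and at most $h$ vertices, and let $Z$ be a set of at most $h^2$ vertices other than $v$. The degree of $v$ in $G_{h-1}$ exceeds $c$, so we can map the root to $v$ and an edge at the root into $G_{h-1}-Z$. Suppose that an interval of $i$ edges of $F$ has been embedded in $G_{h-i}-Z$, and that an edge $f$ of $F$ immediately follows the largest edge $e$ of this interval. Then $f$ joins an end of $e$ to a vertex not yet embedded. At each end of the image of $e$ there are $c$ larger edges of $G_{h-i-1}$. One of those at the required end leads to an unused vertex outside $Z$, and we map $f$ to it. An edge immediately preceding the interval is handled in the same way with smaller edges. Continuing, we embed all of $F$.
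\end{proof}

We will apply this lemma by splitting a set of edges into \emph{groups}. Each group is regarded as a bigraph without isolated vertices, and we add up the numbers of vertices of the groups.

The groups are defined with the help of the following intervals. If the host graph $G$ has $m\ge1$ edges, we identify them with $1,\dots,m$ in increasing order. We write $G[I]$ for the subgraph formed by the edges in a set $I$ of integers. Given an integer $B\ge2$, let $\lambda=\lceil\log_Bm\rceil+1$ and $U=[B^{\lambda-1}]$. The \emph{$B$-adic intervals} are the integer intervals $(iB^j,(i+1)B^j]\subseteq U$, where $i,j\ge0$ are integers. Any two of them are nested or disjoint, and each element of $U$ lies in exactly $\lambda$ of them. The \emph{parent} of a $B$-adic interval $I\ne U$ is the smallest one that properly contains $I$.

\begin{lemma}\label{train}
If $H$ is a train of order chromatic number 2, then $\ex_<(n,H)=O(n\log n)$.
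\end{lemma}

\begin{proof}
Let $C_1<\dots<C_k$ be the runs of $H$, and for $i<k$ let $x_i$ be the common vertex of $C_i$ and $C_{i+1}$. These vertices are entries, so by Lemmas~\ref{ocn} and~\ref{runs} they lie in one color class of $H$. Let $x_k$ be any vertex of $C_k$ in this class. Let $H_i$ be the tree $C_1\cup\dots\cup C_i$ with root $x_i$. As $H$ has no cycle, $x_i$ is the only common vertex of $H_i$ and $C_{i+1}$.

Let $G$ be an edge-ordered bigraph with $n$ vertices and $m$ edges that avoids $H$. We use $B=2$, so $\lambda=O(\log n)$. For a vertex $v$ and an integer $t\ge0$, let $\sigma_v(t)$ be the largest $i\in[k]$ such that $v$ $(k-i)h$-supports $H_i$ in $G[(0,t]]$. Put $\sigma_v(t)=0$ if there is no such $i$. The function $\sigma_v$ is non-decreasing, and it is less than $k$ because $G$ avoids $H$. Call $v$ \emph{idle} on the interval $(s,t]$ if $\sigma_v(s)=\sigma_v(t)$. Each vertex is idle on all but at most $k-1$ of the 2-adic intervals of any given length.

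Discard the at most $kn$ edges $e$ with neither end idle on $\{e\}$. For any other edge $e$, let $J(e)$ be the largest 2-adic interval containing $e$ on which an end of $e$ is idle, and choose one such end. Either $J(e)=U$, or \emph{neither} end of $e$ is idle on the parent of $J(e)$. Hence $J(e)$ takes at most $2k\lambda$ values on the edges at any one vertex. Group the edges according to $J(e)$, the side of the chosen end, and the value of $\sigma$ for the chosen end on $J(e)$. Every vertex belongs to at most $4k^2\lambda$ groups. By Lemma~\ref{rich}, it remains to show that no group has a rich vertex on its chosen side.

Consider a group $G'$ with interval $(s,t]$ and value $i$. Every vertex $u$ on its chosen side has $\sigma_u(s)=\sigma_u(t)=i$. Suppose that such a vertex $v$ is rich in $G'$, and let $Z$ be any set of at most $(k-i-1)h$ vertices other than $v$. Then $G'-Z$ contains a copy $C$ of $C_{i+1}$ with $v$ in the role of $x_{i+1}$. If $i=0$, this is a copy of $H_1$. If $i>0$, the image $u$ of $x_i$ lies on the same side as $v$, so $\sigma_u(s)=i$. The set $Z\cup(V(C)\setminus\{u\})$ has at most $(k-i)h$ elements, so $G[(0,s]]$ contains a copy of $H_i$ with root $u$ that misses this set. Together with $C$ it forms a copy of $H_{i+1}$.

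In both cases $G[(0,t]]-Z$ contains a copy of $H_{i+1}$ with root $v$. As $Z$ was arbitrary, $\sigma_v(t)\ge i+1$, a contradiction.
\end{proof}

We turn to the lower bound. Our first step is to locate an obstruction in every tree that is not a train.

\begin{lemma}\label{obstruction}
Let $H$ be an edge-ordered tree of order chromatic number 2 that is not a train. After possibly reversing $H$, we can find in it a path with successive edges $e_0,e_1,\dots,e_p$, where $p\ge3$ is odd, such that
\begin{enumerate}
\item $e_1>e_2>\dots>e_p$ and $e_0<e_2$;
\item some edge of $H$ between $e_p$ and $e_{p-1}$ in the edge-order is not incident to their common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two runs if they share a vertex that lies in no run between them. This defines a connected graph on the runs. Suppose that every run has at most one entry and at most one exit. Then every run is joined to at most one earlier and at most one later run. The graph is therefore a path visiting all runs in increasing order, and $H$ is a train.

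So after a possible reversal, some run $C$ has two entries $a$ and $b$. Neither is close, so by Lemma~\ref{ocn} the path between them in $C$ has even length. By Lemma~\ref{runs} we may assume that its edges from $a$ to $b$ are $e_1>\dots>e_{p-1}$. Extend it by an edge $e_0$ at $a$ and an edge $e_p$ at $b$, both preceding $C$. Condition 1 is clear, and condition 2 follows from Lemma~\ref{runs}.
\end{proof}

\begin{lemma}\label{lower}
If $H$ is an edge-ordered tree of order chromatic number 2 that is not a train, then $\ex_<(n,H)=\Omega\bigl(n(\log n/\log\log n)^2\bigr)$.
\end{lemma}

\begin{proof}
We may assume that $H$ itself contains the path of Lemma~\ref{obstruction}. Let $L\ge2$ be an integer, $d=L^2$ and $M=2Ld$. The construction depends on $H$ through two choices.
\begin{itemize}
\item Let $\tau=1$ if $e_3<e_0$, and $\tau=-1$ otherwise.
\item For $j\in[d]$ let $\mu(j)=j$ if $e_p<e_0$, and $\mu(j)=d+1-j$ otherwise.
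\end{itemize}
Let $\varepsilon_1,\dots,\varepsilon_{2L}$ be the unit vectors of $\mathbb Z^{2L}$. We compare two vectors by the \emph{last} coordinate in which they differ. Call the coordinates $1,\dots,L$ \emph{low} and the others \emph{high}.

The bigraph $G$ has an edge $(z,j,r,s)$ for each $z\in[M]^{2L}$, each $j\in[d]$, each high coordinate $r$ and each low coordinate $s$. This edge joins
\[
\text{the left vertex }(z-\mu(j)\varepsilon_r,\,j)\qquad\text{and}\qquad\text{the right vertex }(z-j\varepsilon_s,\,r,\,s).
\]
The two ends determine the edge, so $G$ is simple. We order the edges by $z$, breaking ties by $j$, then by $r$, and finally by $\tau s$. We write $z(e)$, $j(e)$, $r(e)$, $s(e)$ for the components of an edge $e$. For adjacent edges $f<e$ the definition gives the following.
\begin{itemize}
\item[(R)] If they meet at a right vertex, then they have the same $r$ and $s$, we have $j(f)<j(e)$, and $z(e)-z(f)$ is a positive multiple of $\varepsilon_s$.
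\item[(L)] If they meet at a left vertex $x$, then they have the same $j$, we have $r(f)\le r(e)$, and $z(e)-z(f)=\mu(j)(\varepsilon_{r(e)}-\varepsilon_{r(f)})$. If $r(f)=r(e)$, then $\tau s(f)<\tau s(e)$ and all edges between $f$ and $e$ are incident to $x$.
\end{itemize}
Suppose that $G$ contains a copy of $H$, and use the names $e_0,\dots,e_p$ for the edges of this copy. Let $v_i$ be the common vertex of $e_i$ and $e_{i+1}$.

Assume first that $v_0$ is a right vertex. By (R), $z(e_0)$ and $z(e_1)$ agree in the high coordinates. Since $e_0<e_2<e_1$, so does $z(e_2)$. Now (L) at $v_1$ gives $r(e_2)=r(e_1)$, $z(e_2)=z(e_1)$ and $\tau s(e_2)<\tau s(e_1)$. By (R) at $v_0$ and $v_2$, there are $c,c'>0$ with
\[
z(e_0)=z(e_1)-c\,\varepsilon_{s(e_1)},\qquad z(e_3)=z(e_1)-c'\varepsilon_{s(e_2)}.
\]
Thus $e_0<e_3$ if $\tau=1$, and $e_3<e_0$ if $\tau=-1$. This contradicts the choice of $\tau$.

Assume now that $v_0$ is a left vertex. Then so is $v_{p-1}$. Put $r=r(e_1)$ and $j=j(e_1)$. The edge $e_2$ lies between $e_0$ and $e_1$ and is not incident to $v_0$, so $r(e_0)<r$ by (L). In the same way, condition 2 of Lemma~\ref{obstruction} gives $r(e_p)<r(e_{p-1})$. Along the decreasing path $e_1,\dots,e_p$ neither $r(e_i)$ nor $j(e_i)$ ever increases, and the first step gives $r(e_2)=r$ and $j(e_2)<j$. Hence there is exactly one step $e_i,e_{i+1}$ with $r(e_i)=r>r(e_{i+1})$, and $j'=j(e_i)$ is less than $j$. This is the only step that changes coordinate $r$ of $z$, and no step changes a later coordinate. So in the coordinates $r,\dots,2L$,
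\[
z(e_0)\text{ agrees with }z(e_1)-\mu(j)\varepsilon_r,\qquad z(e_p)\text{ agrees with }z(e_1)-\mu(j')\varepsilon_r.
\]
Thus $e_0<e_p$ if $\mu$ is increasing, and $e_p<e_0$ if $\mu$ is decreasing. This contradicts the choice of $\mu$. We conclude that $G$ avoids $H$.

Each side of $G$ has at most $d(M+d)^{2L}\le3dM^{2L}$ vertices. After adding isolated vertices, $G$ has $N=6dM^{2L}=2^{O(L\log L)}$ vertices and $d^2M^{2L}=L^2N/6$ edges. For large $n$ we can choose $L=\Omega(\log n/\log\log n)$ with $N\le n$. As $H$ is connected, the union of $\lfloor n/N\rfloor$ disjoint copies of $G$ avoids $H$, and it has at least $L^2n/12$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tri}]
Parts 1 and 2 follow from Theorem~\ref{dich} and Lemma~\ref{train}. Let $H$ be as in part 3. If its order chromatic number is not 2, we apply Lemma~\ref{ocn}. If it has a cycle of length $\ell$, we use the standard fact that there are $n$-vertex graphs with $\Omega(n^{1+1/\ell})$ edges and no such cycle. Otherwise Lemma~\ref{lower} applies. The tightness for $P_5^{1342}$ is part of Theorem~\ref{double} below.
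\end{proof}

\section{Edge-ordered paths}\label{sec3}

For paths the characterization takes an explicit form. A path is \emph{monotone} if its edges increase or decrease along it.

\begin{corollary}\label{paths}
A non-trivial edge-ordered path $P$ has $\ex_<(n,P)=O(n\log n)$ if and only if it is a concatenation of monotone paths $Q_1,\dots,Q_k$, where the edges of $Q_i$ precede those of $Q_{i+1}$ for all $i<k$, and each of $Q_2,\dots,Q_{k-1}$ has an even number of edges.
\end{corollary}

\begin{proof}
By Lemmas~\ref{ocn}, \ref{train} and~\ref{lower}, the bound holds exactly if $P$ is a train of order chromatic number~2. The runs of such a path form a decomposition as required, by Lemmas~\ref{ocn} and~\ref{runs}. Conversely, given the decomposition, every run is a union of successive paths $Q_i$, so $P$ is a train. Only the vertices where two of the $Q_i$ meet can fail to be close, and they lie in one color class.
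\end{proof}

In particular $\ex_<(n,P_6^{13254})=O(n\log n)$, which improves the bound $O(n\log^2n)$ of \cite{KT2} and matches the lower bound given there. The next two theorems cover the other open paths with at most five edges.

\begin{theorem}\label{double}
If $H$ is one of $P_5^{1342}$, $P_6^{12453}$, $P_6^{14532}$, $P_6^{15423}$ and $P_6^{21453}$, then
\[
\ex_<(n,H)=\Theta\left(n\Bigl(\frac{\log n}{\log\log n}\Bigr)^2\right).
\]
\end{theorem}

\begin{theorem}\label{triple}
$\displaystyle\ex_<(n,P_6^{14523})=\Theta\left(n\Bigl(\frac{\log n}{\log\log\log n}\Bigr)^2\right).$
\end{theorem}

Table~1 lists the twelve 5-edge paths of order chromatic number 2, up to isomorphism and reversal. The earlier upper bounds are those recorded in \cite{KT2}. The lower bound given there for each of the last four rows is $\Omega(n\log n)$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
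Labeling & Earlier upper bound & Order of magnitude & See\\\hline
$12345$, $12354$ & tight & $n$ & \cite{GMNPTV,KT2}\\
$12435$, $12543$, $15432$, $21543$ & tight & $n\log n$ & \cite{GMNPTV,KT2}\\\hline
$13254$ & $O(n\log^2n)$ & $n\log n$ & Cor.~\ref{paths}\\
$12453$ & $O(n\log^2n)$ & $n(\log n/\log\log n)^2$ & Thm.~\ref{double}\\
$14532$, $15423$, $21453$ & $n2^{O(\sqrt{\log n})}$ & $n(\log n/\log\log n)^2$ & Thm.~\ref{double}\\
$14523$ & $n2^{O(\sqrt{\log n})}$ & $n(\log n/\log\log\log n)^2$ & Thm.~\ref{triple}\\\hline
\end{tabular}

\medskip
{\bf Table 1.} Extremal functions of the 5-edge paths of order chromatic number 2.
\end{center}

The two upper bounds rest on the same three lemmas. Let $H$ be one of $P_6^{14532}$, $P_6^{15423}$, $P_6^{21453}$ and $P_6^{14523}$, so $h=6$. The two largest edges of $H$ meet at a vertex $w$. We call them $wa$ and $wb$, and we write $H_a$ and $H_b$ for the components of $H-w$ containing $a$ and $b$. The names are chosen so that the edges of $H_a$ precede those of $H_b$. Each of $H_a$ and $H_b$ is a path with one or two edges, so it has a single run. Let $H^-$ be the path formed by $H_b$, $wb$ and $wa$.

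Fix an edge-ordered bigraph $G$ with $n$ vertices and $m$ edges that avoids $H$, and an integer $B\ge2$. As before, the edges are $1,\dots,m$. For $t\in U$, let $\cP(t)$ be the partition of $U$ into $\{t\}$ and the maximal $B$-adic intervals not containing $t$. It has at most $B\lambda$ parts, and every $B$-adic interval that properly contains a part contains $t$.

For a vertex $v$, let $\phi(v)$ be the least right endpoint of a $B$-adic interval $I$ such that $v$ is rich in $G[I]$. Put $\phi(v)=\max U$ if there is no such interval. This definition has two immediate consequences.
\begin{itemize}
\item[(F1)] If a $B$-adic interval $I$ precedes $\phi(v)$, then $v$ is not rich in $G[I]$.
\item[(F2)] If $e>\phi(v)$ is an edge and $R$ is the largest $B$-adic interval containing $\phi(v)$ but not $e$, then $v$ is rich in $G[R]$.
\end{itemize}

A \emph{bundle} is a set of edges incident to a vertex, its \emph{center}, together with a number $t\in U$, its \emph{anchor}. In the next three lemmas we fix $N$ edge-disjoint bundles whose centers lie on the same side of $G$. Several bundles may have the same center.

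Let $e$ be an edge of a bundle with anchor $t$. Its \emph{tip} is its end $v$ other than the center. Let $J(e)$ be the part of $\cP(t)$ containing $e$. We call $e$ \emph{early} if $J(e)<\phi(v)$, \emph{critical} if $\phi(v)\in J(e)$, and \emph{late} if $\phi(v)<J(e)$. For a late edge, let $R(e)$ be the interval $R$ of (F2). Neither of $R(e)$ and $J(e)$ contains the other, so $R(e)<J(e)$. The late edges of one bundle that have the same pair $(R(e),J(e))$ form a \emph{segment}.

\begin{lemma}\label{segments}
A bundle has at most $3B\lambda$ segments, and each of them is an interval in the ordered list of the late edges of the bundle.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be two late edges of the bundle, in the same relative order as $wa$ and $wb$. We cannot have
\begin{equation}\label{forbid}
R(e)<R(f)<\min(e,f).
\end{equation}
Indeed, by (F2) we could then attach a copy of $H_b$ in $G[R(f)]$ to the tip of $f$ and a copy of $H_a$ in $G[R(e)]$ to the tip of $e$, each avoiding the other vertices already used. This would give a copy of $H$.

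Let $t$ be the anchor and let $e$ be a late edge with tip $v$. The parent of $R(e)$ contains both $e$ and $\phi(v)$, so it properly contains $J(e)$, and hence it contains $t$. Therefore $R(e)$ is a maximal $B$-adic interval disjoint from $J(e)$, and either $t\in R(e)$ or $R(e)\in\cP(t)$.

Fix $J\in\cP(t)$. The intervals $R(e)$ with $J(e)=J$ precede $J$, and by maximality any two are equal or disjoint. As \eqref{forbid} is impossible, they depend monotonically on $e$. This proves the second claim. Moreover, at most one of these intervals contains $t$, so at most $B\lambda$ segments have $t\in R(e)$.

The other segments correspond to pairs $(R,J)$ of parts of $\cP(t)$ with $R<J$. If $wa<wb$, the impossibility of \eqref{forbid} excludes two pairs with $R_1<R_2<J_1<J_2$. The pairs then form an outerplanar graph on $\cP(t)$. If $wb<wa$, it excludes two pairs with $R_2<R_1$ and $J_1<J_2$. A pair is then determined by the sum of the positions of its two members in $\cP(t)$. In both cases there are at most $2B\lambda$ pairs.
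\end{proof}

Call a late edge $e$ \emph{inner} if its segment has at least two edges smaller than $e$ and at least two edges larger than $e$. Its \emph{window} $W(e)$ is the integer interval from its second predecessor to its second successor in the segment. Note that $W(e)\subseteq J(e)$.

\begin{lemma}\label{few}
All but $O((n+N)B\lambda)$ of the edges in the bundles are critical or inner.
\end{lemma}

\begin{proof}
By Lemma~\ref{segments}, at most $12NB\lambda$ late edges are not inner. For an early edge $e$ with tip $v$, let $I(e)$ be the part of $\cP(\phi(v))$ containing $e$. It contains $J(e)$ and precedes $\phi(v)$. Group the early edges according to $I(e)$. Each tip belongs to at most $B\lambda$ groups. Each bundle meets at most $B\lambda+\lambda$ groups, because $I(e)$ either equals $J(e)$ or contains the anchor. By (F1), no group has a rich vertex on the side of the tips. Now Lemma~\ref{rich} gives the bound.
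\end{proof}

\begin{lemma}\label{windows}
The windows of the inner edges $e$ with a given tip $v$ and a given interval $R(e)=R$ have a common element $\pi(v,R)$. The pair $(R(e),J(e))$ takes at most $\lambda^2$ values on the inner edges with a given tip.
\end{lemma}

\begin{proof}
Pairwise intersecting intervals have a common element, so suppose that two such edges $e$ and $e'$ have $W(e)<W(e')$. Their centers differ, as $G$ is simple. Embed $H_b$ in $W(e)$ by mapping $b$ to $v$, the edge at $b$ to $e$, and the other edge, if there is one, to the predecessor or the successor of $e$ in its segment. This uses at most one tip besides $v$. Map $wb$ to $e'$. There are two choices for $wa$ in the segment of $e'$ that lie in $W(e')$ on the required side of $e'$, and one of them has an unused tip $v'$. We obtain a copy of $H^-$ all of whose edges follow $R$. By (F2), $v'$ is rich in $G[R]$, so this copy extends to a copy of $H$, a contradiction.

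For the second claim, there are at most $\lambda$ possibilities for $R(e)$ because it contains $\phi(v)$. Given $R(e)=R$, there are at most $\lambda$ possibilities for $J(e)$ because it contains $\pi(v,R)$.
\end{proof}

We now apply these lemmas with $B=\lceil\sqrt{\log n}\,\rceil$, where $n$ is large. Then $\lambda=O(\log n/\log\log n)$. For every vertex $v$, consider the bundle of all edges at $v$, with center $v$ and anchor $\phi(v)$. All but at most $n$ edges $e=xy$ differ from both $\phi(x)$ and $\phi(y)$. For such an edge, the parts of $\cP(\phi(x))$ and $\cP(\phi(y))$ containing $e$ are nested, and the smaller one contains neither $\phi(x)$ nor $\phi(y)$. So $e$ is non-critical in at least one of its two bundles.

By symmetry we may assume that at least $(m-n)/2$ edges are non-critical in the bundles centered at the right vertices. We keep only these bundles, and let $E$ be the set of their inner edges. By Lemma~\ref{few},
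\begin{equation}\label{inner}
m\le2|E|+O(n\log^{3/2}n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{double}]
None of the five paths is a train, so the lower bounds follow from Lemma~\ref{lower}.

Let $H$ be $P_6^{14532}$, $P_6^{15423}$ or $P_6^{21453}$. Then $H^-$ is $P_5^{1243}$, the reverse of $P_5^{1243}$, or $P_4^{132}$, respectively. In each case $\ex_<(n,H^-)=O(n)$ by Theorem~\ref{dich}. Let $e\in E$ have right end $y$. The interval $J(e)\in\cP(\phi(y))$ contains a window, so it is not a singleton, and hence it does not contain $\phi(y)$. Group the edges of $E$ according to the pair $(R(e),J(e))$ and according to whether $J(e)$ precedes or follows $\phi(y)$. By Lemmas~\ref{segments} and~\ref{windows}, the groups have $O(nB\lambda+n\lambda^2)$ vertices in total.

Consider a group whose edges have $J(e)=J$. If $J<\phi(y)$ for its right vertices $y$, then none of them is rich in the group, by (F1). Otherwise every vertex $v$ of the group, on either side, has $\phi(v)<J$, and so $v$ is rich in the graph formed by the edges preceding $J$. Any copy of $H^-$ in the group would then extend to a copy of $H$, so the group avoids $H^-$. In both cases the number of edges of the group is at most a constant times its number of vertices. Hence $|E|=O(nB\lambda+n\lambda^2)$, and \eqref{inner} gives the upper bound for these three paths.

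The bound for $P_5^{1342}$ follows because $P_6^{21453}$ contains it. Finally, by \cite[Lemma~3.2]{KT2}, attaching a pendant edge, smaller than all others, to an end of the smallest edge adds only $O(n)$ to the extremal function. This operation turns $P_5^{1342}$ into $P_6^{12453}$.
\end{proof}

For $H=P_6^{14523}$ the path $H^-$ is $P_5^{2143}$, whose extremal function is not linear. Here we apply the three lemmas a second time, with the sides exchanged and with a much smaller base.

\begin{proof}[Proof of the upper bound in Theorem~\ref{triple}]
Partition $E$ into at most $n\lambda$ new bundles as follows. The edges with left end $x$ and $R(e)=R$ form a bundle with center $x$ and anchor $\pi(x,R)$. For these bundles we use the base $B'=\lceil\sqrt{\log\log n}\,\rceil$, and we write $\lambda'$, $\phi'$ and $J'$ for the corresponding objects. Thus $\lambda'=O(\log n/\log\log\log n)$, and the tips are now the right vertices. The notation $W(e)$ still refers to the old windows.

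For $e\in E$, the interval $J'(e)$ is a singleton or misses the new anchor, which lies in $W(e)$. Hence $W(e)\not\subseteq J'(e)$. It follows that, for any right vertex $y$ and any interval $I$, at most four edges $e\in E$ at $y$ have $J'(e)=I$. Indeed, among five such edges the middle one would have its window inside $I$, by Lemma~\ref{segments} for the old bundle at $y$.

The edges at $y$ that are critical in the new bundles have $\phi'(y)\in J'(e)$, so there are at most $4\lambda'$ of them. By Lemma~\ref{windows}, at most $4\lambda'^2$ edges at $y$ are inner in the new bundles. Lemma~\ref{few} bounds the remaining edges, and we obtain
\[
|E|=O(n\lambda'^2+n\lambda B'\lambda').
\]
As $\lambda B'=O(\log n/\sqrt{\log\log n})=O(\log n/\log\log\log n)$, the bound follows from \eqref{inner}.
\end{proof}

The matching construction resembles that of Lemma~\ref{lower}. To keep the number of vertices small, it uses binomial coefficients in place of multiples of unit vectors.

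\begin{proof}[Proof of the lower bound in Theorem~\ref{triple}]
Let $K$ be a large integer, $L=\lceil K/\log K\rceil$ and $D=K\lceil\log K\rceil$, so $LD\ge K^2$. Put $g(i,s)=\binom{i+s}s$. For positive integers with $i<i'$, $s_1\le s$ and $s_2<s$, Pascal's rule gives
\begin{equation}\label{jump}
g(i,s)-g(i,s_1)<g(i'-1,s)=g(i',s)-g(i',s-1)\le g(i',s)-g(i',s_2).
\end{equation}
For $i\in[D]$ let $\alpha(i,u)=g(D-i,u+1)$ and $\beta(i,u)=g(D-i+1,u)$. These numbers are positive, and
\begin{equation}\label{ab}
\beta(i,u+1)-\beta(i,u)=\alpha(i,u),\qquad\alpha(i-1,u)-\alpha(i,u)=\beta(i,u)\quad(i\ge2).
\end{equation}
Let $M=\max(g(K^2,L),\,g(D,K+1))$. We have $\log M=O(L\log K+K\log(D/K))=O(K\log\log K)$.

The bigraph $G$ has an edge $(z,r,i,s,u)$ for each $z=(z_1,z_2,z_3)\in[M]^3$, $r\in[L]$, $i\in[D]$ and $s,u\in[K]$. With $j=(s-1)K+u$, this edge joins
\begin{align*}
&\text{the left vertex }\bigl(z-(g(j,r),\,0,\,-\alpha(i,u)),\ s,\ u\bigr)\quad\text{and}\\
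&\text{the right vertex }\bigl(z-(0,\,g(i,s),\,\beta(i,u)),\ r,\ i\bigr).
\end{align*}
Again the two ends determine the edge. Order the edges by $z_1$, then by $z_2$, then by $z_3$, breaking the remaining ties arbitrarily. The edges at a left vertex have the same $s$, $u$ and $z_2$. They are ordered lexicographically by $(r,i)$, and $z_1$ is a strictly increasing function of $r$ on them. The edges at a right vertex have the same $r$, $i$ and $z_1$. They are ordered by $j$, that is, lexicographically by $(s,u)$, and $z_2$ is a strictly increasing function of $s$ on them.

Suppose that $e_1<\dots<e_5$ form a copy of $P_6^{14523}$. Then $e_1,e_4$ meet at a vertex $a$, the edges $e_4,e_5$ meet at $w$, the edges $e_5,e_2$ meet at $b$, and $e_2,e_3$ meet at $w'$. Let $r,i,s,u$ be the parameters of $e_5$.

Assume first that $a$ and $b$ are left vertices. At $w$ we see that $z_1(e_4)=z_1(e_5)$, $r(e_4)=r$ and $j(e_4)<j(e_5)$. If $r(e_2)<r$, then \eqref{jump} gives $z_1(e_4)-z_1(e_1)<z_1(e_5)-z_1(e_2)$, contradicting $e_1<e_2$. So $r(e_2)=r$. Then $e_2$ and $e_5$ agree in $z_1$ and $z_2$, and so does $e_3$, which lies between them. At $w'$ we get $s(e_3)=s(e_2)$ and $u(e_3)>u(e_2)=u$. By \eqref{ab},
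\[
z_3(e_3)-z_3(e_2)\ge\alpha(i(e_2),u)>\alpha(i(e_2),u)-\alpha(i,u)=z_3(e_5)-z_3(e_2).
\]
This contradicts $e_3<e_5$.

Assume now that $a$ and $b$ are right vertices. Then $z_1(e_1)=z_1(e_4)$ and $z_1(e_2)=z_1(e_5)$, so all five edges agree in $z_1$. At $w$ we get $r(e_4)=r$ and $i(e_4)<i$, and $e_4$ agrees with $e_5$ in $s$, $u$ and $z_2$. If $s(e_2)<s$, then \eqref{jump} gives $z_2(e_4)-z_2(e_1)<z_2(e_5)-z_2(e_2)$, contradicting $e_1<e_2$. So $s(e_2)=s$, and $e_2,e_4,e_5$ agree in $z_2$. By \eqref{ab},
\[
z_3(e_5)-z_3(e_4)\ge\beta(i,u)>\beta(i,u)-\beta(i,u(e_2))=z_3(e_5)-z_3(e_2).
\]
This contradicts $e_2<e_4$. Hence $G$ avoids $P_6^{14523}$.

All the shifts used in the construction are at most $M$ in absolute value. So $G$ has at most $4M^3K^2$ left vertices and at most $4M^3LD$ right vertices. After adding isolated vertices, it has $N=8M^3LD=2^{O(K\log\log K)}$ vertices and $M^3LDK^2=K^2N/8$ edges. For large $n$ we choose $K=\Omega(\log n/\log\log\log n)$ with $N\le n$, and take $\lfloor n/N\rfloor$ disjoint copies of $G$.
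\end{proof}

\section{Concluding remarks and open problems}\label{sec4}

\noindent{\bf A.} The trichotomy fails without connectivity, since \cite{GMNPTV} exhibits a disconnected edge-ordered graph with extremal function $\Theta(n\alpha(n))$, where $\alpha$ now denotes the inverse Ackermann function. We do not characterize the disconnected graphs with extremal function $O(n)$ or $O(n\log n)$. Nor do we know whether a disconnected graph can have an extremal function inside the second gap.
\medskip

\noindent{\bf B.} In view of Theorem~\ref{tri} and the matrix bounds $\Theta(n(\log n/\log\log n)^t)$ of \cite{PT}, one might expect the spectrum to continue with the higher powers of $\log n/\log\log n$. Theorem~\ref{triple} shows that this is false already for a path with five edges. The function appearing there is also absent from the list of known sharp almost linear bounds for 0-1 matrices compiled by Geneson and Pettie \cite{GP}. Is there a connected edge-ordered graph whose extremal function lies strictly between those of Theorems~\ref{double} and~\ref{triple}?
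\medskip

\noindent{\bf C.} By Section~\ref{sec3}, every path of order chromatic number 2 with at most five edges has extremal function $O(n\log^2n)$. By \cite{JJMT}, some trees of order chromatic number 2 have extremal function $n2^{\Omega(\sqrt{\log n})}$. It remains open to characterize the trees whose extremal function is $n\log^{O(1)}n$.

\end{document}
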